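\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{paralist}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\blagojevic}{Blagojevi\'{c}}
\newcommand{\vrecica}{Vre\'{c}ica}
\newcommand{\zivaljevic}{\v{Z}ivaljevi\'{c}}
\newcommand{\matousek}{Matou\v{s}ek}

\begin{document}

\title{\textsf{A short proof of the optimal colorful Tverberg--\vrecica\ theorem}}
\author{Claude}
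\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the following theorem of \blagojevic, Matschke and Ziegler.
Let $r$ be prime, and let $r(d-k)$ be even or $k=0$. Take $k+1$ colored sets of
$(r-1)(d-k+1)+1$ points in $\R^d$, each with at most $r-1$ points of any one color.
Then each set splits into $r$ colorful parts so that one $k$-plane meets the convex hulls
of all the parts.

The proof has two steps. Averaging over the permutations of each color class replaces the
chessboard complexes by skeleta of a simplex. For these, the required Borsuk--Ulam type
theorem follows from one explicit section with at most two zeros.
We also obtain the topological version of the theorem and the
cohomological index of joins of chessboard complexes.
\end{abstract}

\section{Introduction}

The following conjecture, published by Tverberg and \vrecica\ in 1993 \cite{TV93},
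interpolates between Tverberg's theorem and the ham sandwich theorem.

\begin{conjecture}[Tverberg--\vrecica]
For $0\le k\le d$, consider sets $C^0,\dots,C^k\subset\R^d$, where $C^\ell$ has
$(r_\ell-1)(d-k+1)+1$ points. Then every $C^\ell$ splits into $r_\ell$ parts in such a way
that a single $k$-plane meets the convex hulls of all $r_0+\dots+r_k$ parts.
\end{conjecture}

\noindent
The case $k=d$ is trivial. Other known cases are:

\medskip
\begin{compactitem}[$\ \ \bullet$]
\item $k=0$ (Tverberg \cite{Tve66}) and $k=d-1$ (Tverberg and \vrecica\ \cite{TV93}),
\item all $r_\ell$ equal to one odd prime, with $d$ and $k$ odd (\zivaljevic\ \cite{Ziv99}),
\item all $r_\ell$ equal to $2$ (\vrecica\ \cite{Vre03}),
\item all $r_\ell$ powers of one prime $p$, with $p(d-k)$ even (Karasev \cite{Kar07}).
\end{compactitem}
\medskip

\noindent
\blagojevic, Matschke and Ziegler strengthened the prime case by adding colors.
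A subset of a colored set is \emph{colorful} if no two of its points have the same color.

\begin{theorem}[Main Theorem, {\cite[Theorem 1.3]{BMZ11}}]
\label{thmMain}
Let $r$ be a prime and $0\le k\le d$, and assume that $r(d-k)$ is even or $k=0$.
For $\ell=0,\dots,k$ let $C^\ell=\biguplus_i C^\ell_i$ be a set of $(r-1)(d-k+1)+1$ points in
$\R^d$, divided into color classes of size $|C^\ell_i|\le r-1$.
Then there are partitions $C^\ell=F^\ell_1\uplus\dots\uplus F^\ell_r$ into colorful sets
and a $k$-plane $P$ with $P\cap\conv(F^\ell_j)\neq\emptyset$ for all $\ell$ and $j$.
\end{theorem}

The proof in \cite{BMZ11} overcomes two difficulties.
First, the configuration space is a join of chessboard complexes, which in general is not
connected enough for the standard arguments. Its Fadell--Husseini index is found by orienting
a pseudomanifold, computing a degree, comparing two spectral sequences, and passing to
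smaller chessboards by multiplying ideals.
Second, the $k+1$ sets have to be treated simultaneously over a Grassmannian. This takes a
parametrized Borsuk--Ulam theorem, again proved with spectral sequences, together with an
intersection lemma, a quoted Euler class computation, and a reduction for even $d$ and $k$.

Simpler arguments are known for parts of this.
For $k=0$ there are degree proofs \cite{BMZ11,VZ11} and a geometric version of them \cite{MTW12}.
They begin by reducing to color classes of sizes $r-1,\dots,r-1,1$, and it is noted in
\cite{BMZ11} that no such reduction seems to be available for $k>0$.
For the second difficulty one can multiply equivariant Euler classes, as in the work of Karasev
\cite{Kar07} and of Sadovek and Sober\'on \cite{SS24}. The latter paper proves the analogue of
Theorem~\ref{thmMain} for complex flats and is the closest to ours.
Its Euler class argument takes a bound on the index of the configuration space as a
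hypothesis, so the first difficulty remains.

Our main observation is that the first difficulty can be avoided.
Divide the configuration space by the group that permutes the points within each color class.
The quotient is a join of skeleta of a simplex, and it has exactly the connectivity that one wants.
The order of the group is prime to $r$, so the cohomology of the quotient with coefficients
mod $r$ injects into that of the configuration space.
We prove this in Section~\ref{secTransfer}, for all sizes of color classes at once.
In Section~\ref{secBU} we settle the second difficulty by writing down a section with one or two zeros.
Section~\ref{secProof} combines the two steps.
Besides basic homology theory, the proof uses only the Thom class of a vector bundle and the
connectivity of joins. It needs no spectral sequences, no index theory, no reduction lemmas,
and no knowledge of the cohomology of groups or Grassmannians.

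Several ingredients have earlier sources. The configuration space is that of \cite{BMZ15,BMZ11}.
The projection of a chessboard complex to a skeleton of a simplex appears in \vrecica\ and
\zivaljevic\ \cite{VZ11}, who compute its degree in the pseudomanifold case; see also \cite{JPZ22}.
Our averaging map is the classical transfer of a finite group action \cite[Chapter III]{Bre72};
we know of no earlier use of it for this problem.
Projecting $k$ fixed vectors, as we do in Section~\ref{secBU}, is a standard way to see that the
$k$-th power of the tautological Euler class is non-zero. That fact is due to
Dol'nikov \cite{Dol94}, \zivaljevic\ \cite[Proposition 4.9]{Ziv99} and Karasev \cite[Lemma 8]{Kar07}.

\medskip\noindent
Throughout, $r$ is a prime, and we label the $r$ parts by the elements of the cyclic group $\Z_r$.
Chains, homology and cohomology have coefficients in the field $\F_r$.

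\section{Joins of chessboard complexes revisited}\label{secTransfer}

In this section $C=\biguplus_{i\in I}C_i$ is a non-empty finite set with $1\le|C_i|\le r-1$ for all $i$.

\subsubsection*{The configuration space and its quotient}

Let $K$ be the simplicial complex whose faces are the sets $\sigma\subseteq C\times\Z_r$ for which the parts
\[
F_j\ :=\ \{x\in C:(x,j)\in\sigma\},\qquad j\in\Z_r,
\]
are colorful and pairwise disjoint. Equivalently, $\sigma$ consists of a partial matching between
$C_i$ and $\Z_r$ for each color $i$. So $K$ is the join of the chessboard complexes $\Delta_{r,|C_i|}$.

Now we forget the points and record only which colors occur in which parts.
Let $L$ be the complex whose faces are the subsets of $I\times\Z_r$ that have at most $|C_i|$ elements in
$\{i\}\times\Z_r$ for each $i$. There is a simplicial map
\[
q:K\longrightarrow L,\qquad q(x,j):=(i,j)\quad\text{for }x\in C_i.
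\]
It is injective on each face, since the parts are colorful.
The group $\Z_r$ acts on both complexes by shifting $j$, and $q$ is equivariant.

\begin{lemma}\label{lemL}
The complex $L$ is $(|C|-2)$-connected, and $\Z_r$ acts freely on $L$ and on $K$.
\end{lemma}

\begin{proof}
The complex $L$ is the join, over $i\in I$, of the $(|C_i|-1)$-skeleta of the simplex with vertex set $\Z_r$.
The $i$-th factor is $(|C_i|-2)$-connected. The first claim now follows from the inequality
$\conn(X*Y)\ge\conn(X)+\conn(Y)+2$, see \cite[Section 4.4]{Mat03}.

Since $r$ is prime, a non-empty face of $L$ that is invariant under a non-zero shift would contain a whole
set $\{i\}\times\Z_r$. This is excluded by $|C_i|<r$. So the action is free on $L$, and by means of $q$ also on $K$.
\end{proof}

\subsubsection*{Averaging over the color classes}

\begin{lemma}[Transfer Lemma]\label{lemTransfer}
The map $q^*:H^*(L/\Z_r)\to H^*(K/\Z_r)$ is injective.
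\end{lemma}

\begin{proof}
The group $S:=\prod_i\Sym(C_i)$ acts on $K$ by $h(x,j)=(hx,j)$.
This action commutes with that of $\Z_r$, and $q\circ h=q$ for all $h\in S$.

Let $\sigma=\bigcup_i\{i\}\times J_i$ be a face of $L$. A \emph{lift} of $\sigma$, that is, a face of $K$
with image $\sigma$, is the same as a choice of injections $J_i\to C_i$, one for each $i$.
So lifts exist, and $S$ permutes them transitively.
If $\sigma$ is oriented, we orient its lifts by means of $q$; then $S$ respects these orientations.
Hence the chain
\[
\tau(\sigma)\ :=\ \sum_{h\in S}h\tilde\sigma
\]
does not depend on the choice of the lift $\tilde\sigma$.
The facets of $\tilde\sigma$ are lifts of the facets of $\sigma$, so $\partial\tau=\tau\partial$.
A shift of $\tilde\sigma$ is a lift of the same shift of $\sigma$, so $\tau$ commutes with $\Z_r$.

As $\Z_r$ permutes the non-empty faces freely, $\tau$ descends to a map from the cellular chain complex of
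$L/\Z_r$ to that of $K/\Z_r$. It satisfies $q_\#\tau=|S|\cdot\id$, and thus $\tau^*q^*=|S|\cdot\id$ in cohomology.
Finally, $|S|=\prod_i|C_i|!$ is not divisible by the prime $r$.
\end{proof}

\section{A Borsuk--Ulam type theorem}\label{secBU}

Let $0\le k<d$, and put
\[
m:=d-k,\qquad N:=(r-1)(m+1),\qquad n:=km+(k+1)N.
\]
Let $B$ be the Grassmannian of $m$-dimensional linear subspaces $V\subseteq\R^d$.
If $r$ is odd and $k>0$ we take \emph{oriented} subspaces.
If $k=0$ then $B$ is the single point $V=\R^d$, with its standard orientation.
In all cases $B$ is a closed manifold of dimension $km$ with tangent spaces $\Hom(V,V^\perp)$.
For odd $r$ the orientations of $V$ and $\R^d$ determine one of $V^\perp$, and so $B$ is oriented.
We write $\pi_V$ for the orthogonal projection onto $V$.

The group $\Z_r$ acts by shifting the index on the $N$-dimensional space
\[
W(V)\ :=\ \Big\{(y_j)_{j\in\Z_r}\ :\ y_j\in\R\oplus V,\ \ \sum_j y_j=0\Big\}.
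\]
Only the origin is fixed, so the action is free elsewhere. The spaces
\[
E_V\ :=\ V^{k}\oplus W(V)^{k+1}
\]
form a vector bundle $E$ of rank $n$ over $B$. The group $G:=(\Z_r)^{k+1}$ acts on $E_V$, trivially on $V^k$ and
factor by factor on $W(V)^{k+1}$. For odd $r$ the orientation of $V$ orients $W(V)\cong(\R\oplus V)^{r-1}$ and
hence $E_V$. The group $G$ preserves this orientation because its order is odd.

Every finite free $G$-CW complex $X$ now gives a vector bundle
\[
\xi_X:\ (E\times X)/G\ \longrightarrow\ B\times(X/G).
\]
Its sections are the continuous maps $(V,x)\mapsto s(V,x)\in E_V$ that are $G$-equivariant in $x$.
Let $e(X)\in H^n(B\times(X/G))$ be its Euler class mod $r$.

\begin{theorem}[Borsuk--Ulam type]\label{thmBU}
Suppose that
\begin{compactitem}[$\ \ \bullet$]
\item $rm$ is even or $k=0$, and
\item $L^0,\dots,L^k$ are $(N-1)$-connected finite free $\Z_r$-CW complexes.
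\end{compactitem}
Then $e(L^0\times\dots\times L^k)\neq0$.
\end{theorem}

We recall what is needed about Euler classes \cite[\S\S 9--10]{MS74}.
A vector bundle $\xi$ of rank $n$ over a finite CW complex $Y$, oriented if $r$ is odd, has a unique Thom class
$U\in H^n(\xi,\xi\setminus 0)$ that restricts to the preferred generator on each fiber.
The Euler class $e\in H^n(Y)$ is the pullback of $U$ along the zero section.
Any section $s$ is homotopic to the zero section. So if $Z$ is the zero set of $s$, then $e$ is the image of
$s^*U\in H^n(Y,Y\setminus Z)$. This gives three properties, the last one by excision.

\medskip
\begin{compactitem}[(E0)]
\item[(E1)] The Euler class is natural. In particular, a $G$-map $X\to X'$ pulls $e(X')$ back to $e(X)$.
\item[(E2)] If $e\neq0$, then every section has a zero.
\item[(E3)] Suppose that $Z$ is finite, that near $Z$ the space $Y$ is a smooth $n$-manifold (oriented if $r$ is odd),
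and that $s$ is smooth there with invertible differential $ds_p$ at each $p\in Z$.
If $z\in H_n(Y)$ restricts to the local orientation class at each $p\in Z$, then
$\langle e,z\rangle=\sum_{p\in Z}\operatorname{sign}\det ds_p$ in $\F_r$.
\end{compactitem}
\medskip

\begin{proof}[Proof of Theorem \ref{thmBU}]
~\\
\textbf{(1.) A model space.}
Fix $V_0\in B$ and let $D$ be the unit ball of $W(V_0)$.
Let $M$ consist of $r$ copies of $D$ glued along their boundaries,
\[
M\ :=\ (\Z_r\times D)\big/\big((g,u)\sim(g',u)\text{ for }u\in\partial D\big).
\]
The diagonal action of $\Z_r$ on $M$ is free, and the map $[g,u]\mapsto u$ is equivariant.

The sphere $\partial D$ is a free $\Z_r$-CW complex of dimension $N-1$.
Since $L^\ell$ is $(N-1)$-connected, we can build a $\Z_r$-map $\partial D\to L^\ell$, one orbit of cells at a time,
and then extend it over one copy of $D$. Equivariance defines it on the other copies.
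This gives a $G$-map $M^{k+1}\to L^0\times\dots\times L^k$. By (E1) it is enough to prove that $e(M^{k+1})\ne0$.

The quotient $M/\Z_r$ is obtained from $\partial D/\Z_r$ by attaching the single $N$-cell $D$ along the covering map.
The mod $r$ fundamental cycle of $\partial D$ is $\Z_r$-invariant: for odd $r$ the action preserves orientation,
and for $r=2$ there are no signs. Its cells come in orbits of size $r$, so its image in $\partial D/\Z_r$ is zero.
Thus the cell $D$ is a cycle mod $r$ in $M/\Z_r$, and we get a class
\[
z\ :=\ [B]\times[D]\times\dots\times[D]\ \in\ H_n\big(B\times(M/\Z_r)^{k+1}\big).
\]
It restricts to the local orientation class at every point of the open subset $B\times(\operatorname{int}D)^{k+1}$.
\smallskip

\noindent
\textbf{(2.) A model section.}
Choose a basis $a_1,\dots,a_k$ of $V_0^\perp$.
Applying $\id_\R\oplus\,\pi_V$ to each entry gives an equivariant linear map $W(V_0)\to W(V)$, which we also call $\pi_V$.
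So
\[
s\big(V,[g_0,u_0],\dots,[g_k,u_k]\big)\ :=\ (\pi_Va_1,\dots,\pi_Va_k,\ \pi_Vu_0,\dots,\pi_Vu_k)\ \in\ E_V
\]
is a section of $\xi_{M^{k+1}}$. The first $k$ entries vanish exactly when $V=V_0$ up to orientation.
In that case the remaining entries are $u_0,\dots,u_k$.
Hence $s$ has the single zero $(V_0,0,\dots,0)$ in $B\times(M/\Z_r)^{k+1}$ if $r=2$ or $k=0$.
Otherwise it has two zeros, one for each orientation of $V_0$.

If $V$ is the graph of a small $A\in\Hom(V_0,V_0^\perp)$, then $\pi_Va_i=A^{\top}a_i+O(\|A\|^2)$.
So at each zero the differential of $s$ is the isomorphism
\begin{equation}\label{eqDiff}
\begin{aligned}
\Hom(V_0,V_0^\perp)\oplus W(V_0)^{k+1}\ &\longrightarrow\ E_{V_0},\\
(A,u_0,\dots,u_k)\ &\longmapsto\ (A^\top a_1,\dots,A^\top a_k,u_0,\dots,u_k).
\end{aligned}
\end{equation}

\noindent
\textbf{(3.) The count.}
If $r=2$ or $k=0$, then (E3) gives $\langle e(M^{k+1}),z\rangle=\pm1$.

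In the remaining case $r$ is odd, $m$ is even, and there are two zeros.
Passing from one to the other reverses the orientations of $V_0$ and of $V_0^\perp$.
This multiplies the orientation of the tangent space $\Hom(V_0,V_0^\perp)$ of $B$ by $(-1)^k(-1)^m=(-1)^k$.
The factors $D$ keep their fixed orientations.
The orientation of the fiber $E_{V_0}$ is multiplied by $(-1)^{k+(r-1)(k+1)}=(-1)^k$.
Therefore \eqref{eqDiff} has the same sign at both zeros, and (E3) gives
$\langle e(M^{k+1}),z\rangle=\pm2$, which is not zero in $\F_r$.
\end{proof}

\section{Proof of the colorful Tverberg--\vrecica\ theorem}\label{secProof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
If $k=d$, take $P=\R^d$ and split each $C^\ell$ into its $r$ points.
So let $k<d$. In the notation of Section~\ref{secBU} we have $|C^\ell|=N+1$.

Let $q^\ell:K^\ell\to L^\ell$ be the map of Section~\ref{secTransfer} for the colored set $C^\ell$.
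By Lemma~\ref{lemL} and Theorem~\ref{thmBU} we have $e(L^0\times\dots\times L^k)\ne0$.
By Lemma~\ref{lemTransfer} and the K\"unneth formula over the field $\F_r$, the maps $q^\ell$ induce an injection
\[
H^*\Big(B\times\prod_{\ell}L^\ell/\Z_r\Big)\ \longrightarrow\ H^*\Big(B\times\prod_{\ell}K^\ell/\Z_r\Big).
\]
Hence (E1) yields
\begin{equation}\label{eqEK}
e(K^0\times\dots\times K^k)\ \neq\ 0.
\end{equation}

It remains to write down the test map.
Identify $C^\ell$ with the vertex set of an $N$-simplex $\sigma_N$, and let $f_\ell:\sigma_N\to\R^d$ be the affine map
that sends each vertex to the corresponding point.
A point of $K^\ell$ is a formal convex combination $\sum_{j\in\Z_r}t^\ell_j\,(x^\ell_j,j)$.
Here the points $x^\ell_j$ with $t^\ell_j>0$ lie in pairwise disjoint faces of $\sigma_N$ with colorful vertex sets $F^\ell_j$.
Given such a point and $V\in B$, define
\[
b^\ell\ :=\ \sum_j t^\ell_j\,\pi_Vf_\ell(x^\ell_j)\ \in V,
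\qquad
w^\ell\ :=\ \Big(t^\ell_j\,\big(1,\pi_Vf_\ell(x^\ell_j)\big)-\tfrac1r\,(1,b^\ell)\Big)_{j\in\Z_r}\ \in W(V),
\]
where a product with $t^\ell_j=0$ is read as zero. Both maps are continuous, since $f_\ell$ is continuous and bounded.
Under $\Z_r$ the vector $b^\ell$ is invariant and $w^\ell$ is equivariant. Thus
\[
(b^1-b^0,\dots,b^k-b^0,\ w^0,\dots,w^k)\ \in\ E_V
\]
is a section of $\xi_{K^0\times\dots\times K^k}$. By \eqref{eqEK} and (E2) it has a zero.
At this zero $t^\ell_j=1/r$ and $\pi_Vf_\ell(x^\ell_j)=b^\ell=b^0$ for all $\ell$ and $j$.
So the $k$-plane $P:=b^0+V^\perp$ contains all the points $f_\ell(x^\ell_j)\in\conv(F^\ell_j)$.

Some points of $C^\ell$ may not lie in any $F^\ell_j$. We add them one at a time, each to a part that lacks its color.
Such a part exists because each color class has fewer than $r$ points.
\end{proof}

To find the points $f_\ell(x^\ell_j)$ on $P$ we used only the continuity of the maps $f_\ell$.
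So we have also proved the topological version from \cite{BMZ11}.

\begin{theorem}[Topological Main Theorem]
Let $r$, $d$, $k$ be as in Theorem~\ref{thmMain} and $N=(r-1)(d-k+1)$.
For each $\ell=0,\dots,k$ take a continuous map $f_\ell:\sigma_N\to\R^d$ and a coloring of the vertices of $\sigma_N$
with classes of size at most $r-1$. Then there is a $k$-plane $P$ with the following property.
For each $\ell$ the vertices split into $r$ sets, colorful for the $\ell$-th coloring, that span faces whose
images under $f_\ell$ all meet $P$.
\end{theorem}

The parity assumption entered only in step (3.) of the proof of Theorem~\ref{thmBU}.
If $r$ and $d-k$ are odd and $k>0$, then the two zeros cancel.
The assumption that $r$ is prime cannot be weakened to prime powers:
Sober\'on \cite{Sob26} gives affine counterexamples for $r=4$, $k=0$ and $d\ge3$.

\subsubsection*{A short proof of the index formula of \cite{BMZ11}}

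The Fadell--Husseini index of a free $\Z_r$-complex $K$ is the kernel of the map $H^*(B\Z_r)\to H^*(K/\Z_r)$
induced by the classifying map. We did not need it above, but the Transfer Lemma determines it as well.

\begin{corollary}[\cite{BMZ11}]
Let $1\le c_0,\dots,c_t\le r-1$ and $c:=\sum_i c_i$.
The index of $K=\Delta_{r,c_0}*\dots*\Delta_{r,c_t}$ is $H^{*\ge c}(B\Z_r)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemL}, the complex $L$ can be made contractible by attaching free orbits of cells of dimension at least $c$.
So $L/\Z_r$ is the $(c-1)$-skeleton of a model of $B\Z_r$, and $H^*(B\Z_r)\to H^*(L/\Z_r)$ is injective in degrees below $c$.
By Lemma~\ref{lemTransfer} so is its composition with $q^*$.
In degrees $c$ and higher $H^*(K/\Z_r)$ vanishes, because $\dim K=c-1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BMZ11}
P.~V.~M. \blagojevic, B.~Matschke, G.~M. Ziegler,
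Optimal bounds for a colorful Tverberg--\vrecica\ type problem,
\emph{Adv. Math.} 226 (2011), 5198--5215; arXiv:0911.2692.

\bibitem{BMZ15}
P.~V.~M. \blagojevic, B.~Matschke, G.~M. Ziegler,
Optimal bounds for the colored Tverberg problem,
\emph{J. Eur. Math. Soc.} 17 (2015), 739--754; arXiv:0910.4987.

\bibitem{Bre72}
G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{Dol94}
V.~L. Dol'nikov,
Transversals of families of sets in $\R^n$ and a connection between the Helly and Borsuk theorems,
\emph{Russian Acad. Sci. Sb. Math.} 79 (1994), 93--107.

\bibitem{JPZ22}
D.~Joji\'c, G.~Panina, R.~T. \zivaljevic,
Optimal colored Tverberg theorems for prime powers,
\emph{Homology Homotopy Appl.} 24 (2022); arXiv:2005.11913.

\bibitem{Kar07}
R.~N. Karasev,
Tverberg's transversal conjecture and analogues of nonembeddability theorems for transversals,
\emph{Discrete Comput. Geom.} 38 (2007), 513--525.

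\bibitem{Mat03}
J.~\matousek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{MTW12}
J.~\matousek, M.~Tancer, U.~Wagner,
A geometric proof of the colored Tverberg theorem,
\emph{Discrete Comput. Geom.} 47 (2012), 245--265.

\bibitem{MS74}
J.~W. Milnor, J.~D. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem{SS24}
N.~Sadovek, P.~Sober\'on,
Complex analogues of the Tverberg--\vrecica\ conjecture and central transversal theorems,
arXiv:2408.14337 (2024).

\bibitem{Sob26}
P.~Sober\'on,
The topological B\'ar\'any--Larman conjecture for prime numbers,
arXiv:2609.37876 (2026).

\bibitem{Tve66}
H.~Tverberg, A generalization of Radon's theorem,
\emph{J. London Math. Soc.} 41 (1966), 123--128.

\bibitem{TV93}
H.~Tverberg, S.~\vrecica,
On generalizations of Radon's theorem and the ham sandwich theorem,
\emph{European J. Combin.} 14 (1993), 259--264.

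\bibitem{Vre03}
S.~T. \vrecica, Tverberg's conjecture,
\emph{Discrete Comput. Geom.} 29 (2003), 505--510.

\bibitem{VZ11}
S.~T. \vrecica, R.~T. \zivaljevic,
Chessboard complexes indomitable,
\emph{J. Combin. Theory Ser. A} 118 (2011), 2157--2166; arXiv:0911.3512.

\bibitem{Ziv99}
R.~T. \zivaljevic,
The Tverberg--\vrecica\ problem and the combinatorial geometry on vector bundles,
\emph{Israel J. Math.} 111 (1999), 53--76.

\end{thebibliography}

\end{document}
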